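# Pointwise mean and variance of high-frequency waves in random media at a cost independent of the wavenumber

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Helmholtz equation with wavenumber $k$ in any space dimension. The refractive index is smooth, nontrapping and affine in finitely or infinitely many random parameters, with an amplitude that does not decrease with $k$. The value of the solution at a point oscillates in $k$ and in the parameters, and is unbounded at caustics. We prove that its mean and variance are nevertheless smooth functions of the point and of $1/k$, up to and including $k=\infty$, provided the parameters distinguish the rays arriving at the point. Fourier expansions of the index have this property everywhere inside and behind the random medium. High-frequency moments can therefore be extrapolated from low-frequency solves. For parameters with Gevrey densities, accuracy $\varepsilon$ for all $k\ge1$ simultaneously costs $O(\varepsilon^{-\delta})$ operations for every $\delta>0$, and uses no wavenumber larger than a power of $\log(1/\varepsilon)$. For infinitely many uniform parameters the cost is $O(\varepsilon^{-2-\delta})$.

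## 1 Introduction

This paper concerns the scattering of a plane wave $u^I=e^{\mathrm ik\theta\cdot x}$, $|\theta|=1$, by a random medium in $\mathbb R^m$, $m\ge1$:
$$\Delta u+k^2n^2u=0,\qquad u-u^I\ \text{outgoing},\qquad n(x,y)=n_0(x)+\sum_{j=1}^d y_jn_j(x).\tag{1.1}$$
The $y_j\in[-1,1]$ are independent, $U=[-1,1]^d$, and $d=\infty$ is allowed. With $h=1/k\in(0,1]$, we wish to compute
$$M(x,h)=\mathbb E\,u(x),\qquad S_z(x,h)=\mathbb E\big[u(x+hz)\overline{u(x)}\big].\tag{1.2}$$
The variance of $u(x)$ is $S_0-|M|^2$, and $z\ne0$ gives correlations on the scale of the wavelength.

**Background.** Wu, Graham, Ma and Zhang [16] treated such moments in one space dimension. There $u$ is asymptotically a sum of two waves with phases linear in $y$, which they integrate by a Filon-type sparse grid rule. They identify higher space dimensions as a particular challenge. For $m\ge2$ the phases are nonlinear, the number of rays reaching $x$ changes with $y$, and the ray amplitudes blow up at caustics.

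General methods deteriorate as $k$ grows. The map $y\mapsto u$ is in general holomorphic only at distance $O(1/k)$ from the real parameters [14]. Accordingly, the quasi-Monte Carlo and sparse grid analyses in [7, 8, 9] give their fast rates uniformly in $k$ only for randomness of amplitude $O(1/k)$. In addition, each sample must resolve the wavelength. Malenová, Motamed, Runborg and Tempone [10, 11] studied spatially smoothed intensities for the wave equation, with $k$-uniform bounds on $y$-derivatives proved for Gaussian beam approximations. Point values do not satisfy such bounds.

The closest work on point values that we know is by Eswarathasan and Toth [6] and Canzani, Jakobson and Toth [4]. They propagate an eigenfunction for a short time under a small random perturbation. In [4] the pointwise mean is shown to be negligible and the variance bounded, and its limit is found under an ergodicity assumption. We borrow from these papers, and from Malliavin calculus, the idea of integrating by parts in the random parameters. Our contribution is control of the pointwise variance to all orders in $x$ and $1/k$ for a scattering problem, and the resulting algorithm.

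**Overview of the algorithm.** Choose an integer $L$ and the Chebyshev points
$$h_i=\cos^2\frac{(2i-1)\pi}{4L},\qquad i=1,\dots,L.\tag{1.3}$$
Compute (1.2) at the wavenumbers $1/h_i\le4L^2$ by a standard quadrature rule and a standard Helmholtz solver. Then interpolate by a polynomial in $h$, and use this polynomial for every $k\ge1$. The algorithm traces no rays and locates no caustics.

**Main results of the paper.** Let $B_0$ be an open ball centred at the origin. We assume the following.

**(A1)** The functions $n_0-1,n_1,n_2,\dots$ are real and supported in $\overline{B_0}$, and $n\ge n_{\min}>0$. The function $n_0$ is of Gevrey class $s>1$, and $|\partial^\alpha n_j|\le\rho_jA^{|\alpha|}|\alpha|!^s$ for $j\ge1$, with $\sum\rho_j<\infty$.

**(A2)** For each $y\in U$ the medium is nontrapping. That is, $|X(t)|\to\infty$ as $|t|\to\infty$ for every *ray*
$$\dot X=2\Xi,\qquad\dot\Xi=\nabla n^2(X),\qquad|\Xi|=n(X).\tag{1.4}$$

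Given $x$, $y$ and $\xi$ on the sphere $|\xi|=n(x,y)$, take the ray with $(X,\Xi)(0)=(x,\xi)$ and set
$$\xi^-=\lim_{t\to-\infty}\Xi(t),\qquad\tau_j=\int_{-\infty}^0n_j(X)\,|\dot X|\,dt .$$
We call $\xi$ an *arrival* if $\xi^-=\theta$. The number $\tau_j$ is the sensitivity of the travel time to $y_j$. For $m=1$ these numbers form the phase vector of [16].

**Definition 1.1.** Let $\Omega\subset\mathbb R^m$ be bounded and open. A finite index set $J$ *separates the rays over* $\Omega$ if, for all $x\in\overline\Omega$ and $y\in U$, the map $\tau=(\tau_j)_{j\in J}$ on the sphere has these properties:

1. $\tau\ne0$ at every arrival;
2. $\tau$ takes different values at different arrivals;
3. the differential of $(\xi^-,\tau)$ is injective at every arrival.

Property 3 is automatic away from caustics. We consider two probabilistic models.

* **Case I.** Some $J$ separates the rays, and the $y_j$ with $j\in J$ have Gevrey densities on $\mathbb R$ supported in $[-1,1]$. The other $y_j$ have arbitrary laws.
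* **Case II.** All $y_j$ are uniform, and infinitely many disjoint sets $J$ separate the rays.

**Theorem 1.2.** *Assume (A1), (A2) and Case I or II. Fix $z\in\mathbb R^m$ and a compact set $K\subset\Omega$. For every multi-index $\alpha$ and integer $q\ge0$, with $N=|\alpha|+q$,*
$$|\partial^\alpha_{x,h}S_z(x,h)|+h^{-q}|\partial^\alpha_{x,h}M(x,h)|\le C_N\qquad(x\in K,\ 0<h\le1).$$
*In Case I one can take $C_N=C^{N+1}N!^\sigma$ for some constants $C,\sigma$.*

To measure cost we count arithmetic operations, random numbers, and evaluations of the $n_j$ and of elementary and Bessel functions. Quadrature nodes and weights are regarded as precomputed.

**Theorem 1.3.** *Assume in addition that $\rho_j\le Ce^{-cj^\gamma}$ for some $c,\gamma>0$. Let $x\in K$, $\delta>0$ and $0<\varepsilon<1/2$. The algorithm above can be implemented so that it approximates $M(x,\cdot)$ and $S_z(x,\cdot)$ with error at most $\varepsilon$ in the supremum norm over all $k\ge1$, at the following cost.*

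* *In Case I it is deterministic, uses wavenumbers at most $C(\log(1/\varepsilon))^C$, and takes $O(\varepsilon^{-\delta})$ operations.*
* *In Case II the error is in root mean square, the wavenumbers are $O(\varepsilon^{-\delta})$, and it takes $O(\varepsilon^{-2-\delta})$ operations.*

The separation hypothesis holds for the usual expansions.

**Proposition 1.4.** *Let $(\phi_j)$ be the real trigonometric basis of an open cube containing $\overline{B_0}$. Let $n_j=\lambda_j\chi_0\phi_j$, where $\lambda_j\ne0$ and $\chi_0$ is a Gevrey function supported in $\overline{B_0}$ and positive in $B_0$. Assume (A1), (A2) and $\overline\Omega\subset B_0+[0,\infty)\theta$. Then infinitely many disjoint finite sets separate the rays over $\Omega$.*

For example, order the $\phi_j$ by frequency and take $n_0=1$, $\lambda_j=\lambda e^{-j}$. Then $\rho_j\le Ce^{-j/2}$. Since $\frac d{dt}(X\cdot\Xi)=2n(n+X\cdot\nabla n)$, (A2) holds whenever $n+x\cdot\nabla n>0$. This restricts $\lambda$ by a bound independent of $k$.

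Section 2 collects the tools. Section 3 treats a single realization, and §4 proves Theorem 1.2 by averaging. Theorem 1.3 is proved in §5 and Proposition 1.4 in §6.

## 2 Notation and tools

### 2.1 Gevrey bounds

We write $X\lesssim_NY$ if $|X|\le(N+2)^{C(N+1)}Y$, with $C$ independent of $N$, $h$, $y$ and the Fourier variable $\zeta$ used below. Replacing $N$ by a fixed multiple of $N+1$ only changes $C$.

Fix a finite set $J$. We let $\|g\|_r$ be the largest supremum norm of the derivatives of $g$ of order at most $r$ in $x$, $\xi$ and $(y_j)_{j\in J}$. The plain norm $\|\cdot\|$ is that of $L^2$. We call $g$ *Gevrey* if $\|g\|_r\lesssim_r1$, and all cutoffs are chosen Gevrey. A *formal symbol* is a series $\mathbf a=\sum_{l\ge0}h^la_l(x,\xi,y)$ with $\|a_l\|_r\lesssim_{l+r}1$ (compare [2]).

Say that $g$ has *weight* $w\ge1$ if $\|g\|_r\le(w+r+1)^{C_0(w+r)}$ for all $r$, where $C_0$ is a large constant, enlarged finitely often below. Thus $\partial^\beta a_l$ has weight $l+|\beta|+1$. By Faà di Bruno's formula, composition with a Gevrey map preserves weights, and the reciprocal of a Gevrey function bounded away from zero is Gevrey.

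A *word* is a composition of coordinate derivatives, integrations over a bounded time interval, and multiplications by functions. The first two have weight 1, and weights add. A series $\mathbf A=\sum h^lA_l$ is *admissible* if $A_l$ is a sum of at most $C^{l+1}$ words of weight at most $C(l+1)$.

**Lemma 2.1.** *(i) Let $\mathbf A_1,\dots,\mathbf A_q$ be admissible with common constants, and let $\mathbf a$ be a formal symbol. The $l$-th coefficient $g$ of $\mathbf A_1\cdots\mathbf A_q\mathbf a$ satisfies $\|g\|_r\lesssim_{q+l+r}1$.*

*(ii) If $\mathbf A$ is admissible and $A_0=0$, the solution of $\mathbf g=a+\mathbf A\mathbf g$ satisfies $\|g_l\|_r\lesssim_{l+r}\|a\|_{Cl+r}$.*

*Proof.* Put $w=q+l+1$ in (i) and $w=l+1$ in (ii). There are at most $2^w$ ways to distribute the power $h^l$ among the factors. So the coefficient is a sum of at most $C^w$ words of weight at most $Cw$, applied to $a$ or to a coefficient of $\mathbf a$. After $r$ further derivatives, Leibniz' rule turns each word into at most $(Cw)^{Cw+r}$ products. In each product the weights and the orders of differentiation add up to at most $Cw+r$. ∎

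We also need an inequality of Landau–Kolmogorov type.

**Lemma 2.2.** *If $|f|\le A_0$ and $|f^{(2l)}|\le A_1$ on an interval of length $\lambda$, then $|f^{(l)}|\lesssim_l\lambda^{-l}A_0+(A_0A_1)^{1/2}$ there.*

*Proof.* On a subinterval of length $t\le\lambda$, apply Markov's inequality to the Taylor polynomial of degree $2l-1$. This gives $|f^{(l)}|\lesssim_lt^{-l}A_0+t^lA_1$. Now optimize in $t$. ∎

### 2.2 Semiclassical calculus

Let $\operatorname{Op}(a)=a(x,-\mathrm ih\partial_x)$ and $\operatorname{Op}_N(\mathbf a)=\operatorname{Op}(\sum_{l<N}h^la_l)$. We use the following facts from [17, Chapter 4], in which $\kappa=\kappa(m)$.

* $\operatorname{Op}(a)$ has $L^2$ operator norm at most $C\|a\|_\kappa$.
* The symbols of $\operatorname{Op}(a)\operatorname{Op}(b)$ and $\operatorname{Op}(a)^*$ are $e^{-\mathrm ih\partial_\xi\cdot\partial_{x'}}a(x,\xi)b(x',\xi)|_{x'=x}$ and $e^{-\mathrm ih\partial_\xi\cdot\partial_x}\bar a$.
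* These exponentials commute with derivatives and map $C^\kappa_b$ to $C_b^0$ uniformly for $h\le1$.

Expanding the exponentials defines formal symbols $\mathbf a\#\mathbf b$ and $\mathbf a^*$. Taylor's formula in $h$ then gives
$$\operatorname{Op}_N(\mathbf a)\operatorname{Op}_N(\mathbf b)=\operatorname{Op}_N(\mathbf a\#\mathbf b)+O_N(h^N),\qquad\operatorname{Op}_N(\mathbf a)^*=\operatorname{Op}_N(\mathbf a^*)+O_N(h^N).\tag{2.1}$$
Here $O_N(h^N)$ denotes a term of norm $\lesssim_Nh^N$. The remainders involve at most $C(N+1)$ derivatives of the first $N$ coefficients. The same holds for the transpose $\mathbf a^T$, whose leading coefficient is $a_0(x,-\xi)$. The maps $\mathbf a\mapsto\mathbf a\#\mathbf b$ and $\mathbf a\mapsto\mathbf b\#\mathbf a$ are admissible and do not enlarge supports. Composition with a polynomial in $\xi$ is exact.

Since $\operatorname{Op}(a)x_i=\operatorname{Op}(x_ia-\mathrm ih\partial_{\xi_i}a)$, these bounds also hold in the norm $\|v\|_*=\|\langle x\rangle^{-2m}v\|$ and in its dual. By (2.1), a cutoff in $x$ that equals 1 near the support of $\mathbf a$ can be inserted on either side of $\operatorname{Op}_N(\mathbf a)$ with error $O_N(h^N)$.

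### 2.3 Rays

Let $B$ be a closed ball of radius $R$ about the origin, containing the $(3+|z|)$-neighbourhood of $B_0\cup\Omega$. Put $p=|\xi|^2-n^2$, and let $\Phi_t$ be the flow of $H=2\xi\cdot\partial_x+\nabla n^2\cdot\partial_\xi$.

On compact sets and for bounded $t$, this flow is Gevrey. Indeed, differentiate the equations $r$ times and use variation of constants. The result is a sum over at most $(2r)^{2r}$ rooted trees. Each term contains at most $2r$ linearized flows, and derivatives of the vector field of total order at most $2r$.

The set $U$ is compact in the product topology, and $n$ depends continuously on $y$. So (A2) gives $\delta_0\in(0,\frac12]$ and $T_0$ such that all trajectories starting over $B$ with $|p|\le\delta_0$ leave $B$ within backward time $T_0$. After that they are straight. With $T=T_0+2R+1$, the map $\Phi_{-T}$ sends these starting points into
$$\Gamma=\{(x_1-2t\xi,\xi):\ x_1\in B,\ \tfrac12\le|\xi|^2\le\tfrac32,\ 2R+1\le t\le T\}.$$
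This set is incoming, in the sense that
$$|x-x'-2t\xi|\ge1+t\qquad\text{for }(x,\xi)\in\Gamma,\ x'\in B,\ t\ge0.\tag{2.2}$$
Fix a cutoff $\chi$ supported in $[-\delta_0,\delta_0]$ and equal to 1 on $[-\delta_0/2,\delta_0/2]$.

## 3 The deterministic problem

Let $P=-h^2\Delta-n^2$ and $P_0=-h^2\Delta-1$, with outgoing inverses $\mathcal R$ and $\mathcal R_0$. We use the classical existence, uniqueness and reciprocity of outgoing solutions, and the free estimate $\|\mathcal R_0g\|_*\le Ch^{-1}\|g\|$ for $g$ supported in $B$ [1].

The results of this section are quantitative forms of Egorov's theorem [3] and of nontrapping estimates [13]. We prove them because the dependence of the constants on the order is essential. All bounds are uniform in $y\in U$.

**Proposition 3.1.** *Let $a$ be Gevrey and supported in $B\times\mathbb R^m$. There are formal symbols $\mathbf b,\mathbf e,\mathbf c$, supported over a fixed ball, such that*
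$$\operatorname{Op}(a)=\tfrac{\mathrm i}h[P,\operatorname{Op}_N\mathbf b]+\operatorname{Op}_N(\mathbf e)P+\operatorname{Op}_N(\mathbf c)+O_N(h^N).\tag{3.1}$$
*Here $\mathbf b$ is compactly supported, $\mathbf c$ is supported in $\Gamma$, and $b_0=-\chi(p)\int_0^Ta\circ\Phi_t\,dt$. If $a$ is only assumed to have bounded derivatives, the estimates at order $N$ hold with an extra factor $\|a\|_{C(N+1)}$.*

*Proof.* With $E_l=(-\mathrm i)^l\sum_{|\alpha|=l}(\partial_x^\alpha n^2/\alpha!)\,\partial_\xi^\alpha$ we have
$$\mathbf b\#p=p\mathbf b-\sum_{l\ge1}h^lE_l\mathbf b,\qquad p\#\mathbf b=p\mathbf b-2\mathrm ih\,\xi\cdot\partial_x\mathbf b-h^2\Delta_x\mathbf b .$$
Split $a=a'+a''$ with $a''=\chi(p)a$. On the support of $a'$ the function $1/p$ is Gevrey. Lemma 2.1(ii) therefore solves $\mathbf e=p^{-1}(a'+\sum h^lE_l\mathbf e)$, which is the equation $\mathbf e\#p=a'$. Hence
$$\operatorname{Op}((1-\chi(p))a)=\operatorname{Op}_N(\mathbf e)P+O_N(h^N).\tag{3.2}$$

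The formal symbol of $\frac{\mathrm i}h[P,\operatorname{Op}(\cdot)]$ is $\mathbf H=H+\sum_{l\ge1}h^lH_l$, where $H_l=\mathrm iE_{l+1}-\mathrm i\delta_{l1}\Delta_x$. We solve $\partial_t\mathbf c(t)=\mathbf H\mathbf c(t)$, $\mathbf c(0)=a''$, on $[0,T]$. For $\tilde{\mathbf c}(t)=\mathbf c(t)\circ\Phi_{-t}$ this reads
$$\tilde{\mathbf c}(t)=a''+\sum_{l\ge1}h^l\int_0^t\tilde H_l(t')\tilde{\mathbf c}(t')\,dt',\qquad\tilde H_l(t)g=\big(H_l(g\circ\Phi_t)\big)\circ\Phi_{-t}.$$
To obtain $\tilde H_l$ from $H_l$, compose the coefficients with $\Phi_{-t}$ and replace each derivative by a Gevrey vector field. So the series is admissible, and Lemma 2.1(ii) applies. All coefficients of $\tilde{\mathbf c}$ are supported in $\operatorname{supp}a''$, so $\mathbf c:=\mathbf c(T)$ is supported in $\Gamma$. With $\mathbf b=-\int_0^T\mathbf c(t)\,dt$ we get $a''=\mathbf H\mathbf b+\mathbf c$. Now (2.1) and (3.2) give (3.1). ∎

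The remainder in (3.1) takes values in functions supported in a fixed ball, since all the other terms do.

**Lemma 3.2.** *If $\mathbf c$ is supported in $\Gamma$ and $g$ in $B$, then $\|\operatorname{Op}_N(\mathbf c)\mathcal R_0g\|\lesssim_Nh^N\|g\|$.*

*Proof.* For a coefficient $c$ of $\mathbf c$, limiting absorption shows that $\operatorname{Op}(c)\mathcal R_0$ has the kernel
$$\frac{\mathrm i}{h(2\pi h)^m}\int_0^\infty\!\!\int e^{\mathrm i\varphi/h}c(x,\xi)\,d\xi\,dt,\qquad\varphi=(x-x')\cdot\xi-t(|\xi|^2-1).$$
By (2.2), $(1+t)\nabla_\xi\varphi/|\nabla_\xi\varphi|^2$ is Gevrey in $\xi$ on $\Gamma$, uniformly in $t\ge0$ and $x'\in B$. Each integration by parts in $\xi$ thus gains a factor $h/(1+t)$. Perform $N+m+2$ of them and use Lemma 2.1(i). ∎

**Lemma 3.3.** *For $g$ supported in $B$ we have $\|\mathcal Rg\|_*\le Ch^{-1}\|g\|$. Moreover, for $N=|\alpha|+|\nu|$,*
$$\|\partial_x^\alpha u\|_*\lesssim_{|\alpha|}h^{-|\alpha|},\qquad\sup_B|\partial^\alpha_{x,h}\partial_y^\nu u|\lesssim_Nh^{-2N-m}\prod_j\rho_j^{\nu_j}.\tag{3.3}$$

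*Proof.* Let $g$ be smooth and $v=\mathcal Rg$. Choose cutoffs $\chi_1,\chi_2$ supported in $B$, with $\chi_1=1$ near $\overline{B_0}$ and $\chi_2=1$ near $\operatorname{supp}\chi_1$. We have $(1-\chi_1)v=\mathcal R_0((1-\chi_1)g-[P_0,\chi_1]v)$. The free estimate and Caccioppoli's inequality give
$$\|v\|_*\le C(\|\chi_2v\|+h^{-1}\|g\|).$$
Apply (3.1) with $a=\chi_2^2$ and $N=1$ to $v$, and take the inner product with $v$. Since $v=\mathcal R_0(g+(n^2-1)v)$, Lemma 3.2 yields
$$\|\chi_2v\|^2\le Ch^{-1}\|g\|\|v\|_*+Ch\|v\|_*^2 .$$
This proves the first claim for small $h$. For $h$ bounded below it follows from continuity of the Lippmann–Schwinger equation in $(h,y)$, uniqueness and compactness. Also $\|u\|_*\le C$, because $u=(1-\chi_1)u^I+\mathcal R[P_0,\chi_1]u^I$.

Fix $h$, and let $\tilde u(x,\lambda,y)=u(\lambda x;\lambda h,y)$. This solves (1.1) with the fixed wavenumber $1/h$ and index $\tilde n=n(\lambda x,y)$. The operators $\partial_\lambda$, $\partial_{y_j}$ and $\partial_{x_i}-\mathrm i\theta_i/h$ annihilate $u^I$ and preserve the radiation condition. For a product $Z^\beta$ of $N\ge1$ of them, at $\lambda=1$,
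$$Z^\beta\tilde u=\mathcal R\sum_{0\ne\beta'\le\beta}\binom\beta{\beta'}(\partial^{\beta'}\tilde n^2)\,Z^{\beta-\beta'}\tilde u.\tag{3.4}$$
Iteration produces at most $N^N$ terms, each containing at most $N$ resolvents. Each $y_j$-derivative contributes a factor $\rho_j$. So derivatives of $\tilde u$ of order $N$ are $\lesssim_Nh^{-N}\prod\rho_j^{\nu_j}$ in $\|\cdot\|_*$. Finally use $u(x;\lambda h,y)=\tilde u(x/\lambda,\lambda,y)$ and the embedding $H^m\subset L^\infty$. ∎

Fix a cutoff $w$ supported in $\Omega$ and equal to 1 near $K$, and put
$$F(\zeta,h,y)=\int e^{\mathrm i\zeta\cdot x}w(x)\,u(x+hz)\overline{u(x)}\,dx .$$

**Lemma 3.4.** *For all $l\ge0$, $\ |\partial_h^lF|\lesssim_l\langle\zeta\rangle^{C(l+1)}$.*

*Proof.* We have $F=\langle\operatorname{Op}(a)u,u\rangle$ with $a=e^{\mathrm i\zeta\cdot x}w(x)e^{\mathrm iz\cdot\xi}$, and $\|a\|_r\lesssim_r\langle\zeta\rangle^r$. Insert (3.1). Its first two terms contribute nothing, because $Pu=0$.

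In $\langle\operatorname{Op}_N(\mathbf c)u,u\rangle$ write $u=u^I+\mathcal R_0((n^2-1)u)$. Lemma 3.2 removes the scattered part from the first argument. Applied to $\mathbf c^*$, after cutting off $u^I$ in the first argument, it removes the scattered part from the second. Thus
$$\Big|F-\sum_{j<N}h^j\int c_j(x,\theta)\,dx\Big|\lesssim_N\langle\zeta\rangle^{C(N+1)}h^N.$$
The coefficients of this polynomial are $\lesssim_N\langle\zeta\rangle^{C(N+1)}$. By (3.3), $|\partial_h^{2l}F|\lesssim_lh^{-4l-2m}$. Take $N=4l+2m$ and apply Lemma 2.2 to the remainder on $[h/2,h]$. ∎

The next lemma replaces the explicit phase $e^{\mathrm ik\tau\cdot y}$ of the one-dimensional theory. It remains valid at caustics.

**Lemma 3.5.** *There are formal symbols $\mathbf f_j$ $(j\in J)$, and $\mathbf p_1,\dots,\mathbf p_m$ with $\mathbf p_i-\xi_i$ a formal symbol, such that in $L^2(B)$*
$$h\partial_{y_j}u=\mathrm i\operatorname{Op}_N(\mathbf f_j)u+O_N(h^N),\qquad\operatorname{Op}_N(\mathbf p_i)u=O_N(h^N).\tag{3.5}$$
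*Their leading coefficients $f_j$, $p_i$ are real. On $\{x\in B,\ p=0\}$ they equal $\tau_j$ and $\xi_i^--\theta_i$ respectively.*

*Proof.* Let $\psi(x,y)$ be real, Gevrey and supported in $\overline{B_0}$. Let $g$ be smooth and supported in $B$, and put $v=\mathcal Rg$. By reciprocity, $\int g\,\mathcal R(\psi u)=\int u\,\psi v$.

Apply (3.1) with $a=\psi$ to $v$. The term $\int uP\operatorname{Op}_N(\mathbf b)v$ vanishes. By Lemmas 3.2 and 3.3, the $\mathbf c$ term and the remainder are $O_N(h^{N-1})\|g\|$. Therefore
$$h\int g\,\mathcal R(\psi u)=-\mathrm i\int u\operatorname{Op}_N(\mathbf b+\mathrm ih\mathbf e)g+O_N(h^N)\|g\|.$$
By duality, $h\mathcal R(\psi u)=\mathrm i\operatorname{Op}_N(\mathbf f^\psi)u+O_N(h^N)$ in $L^2(B)$, where $\mathbf f^\psi=-(\mathbf b+\mathrm ih\mathbf e)^T$. By time reversal, the leading coefficient of $\mathbf f^\psi$ equals $\int_{-\infty}^0\psi(X(t))\,dt$ on $\{x\in B,\ p=0\}$.

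Now (3.4) gives $\partial_{y_j}u=\mathcal R(2nn_ju)$ and $(\partial_{x_i}-\mathrm i\theta_i/h)u=\mathcal R((\partial_{x_i}n^2)u)$. So we may take
$$\mathbf f_j=\mathbf f^{2nn_j},\qquad\mathbf p_i=\xi_i-\theta_i-\mathbf f^{\partial_{x_i}n^2}.$$
Their leading values follow from $|\dot X|=2n$ and (1.4). ∎

We also put $\mathbf p_0=p_0=p$, so that the second relation in (3.5) holds for $i=0,\dots,m$.

## 4 The random problem

Lemma 3.4 allows $F$ to grow with $\zeta$. The central step is to show that its expectation decays, uniformly in $h$. This covers both caustics and interference fringes, for which $|\zeta|$ can be as large as $k$.

**Proposition 4.1.** *In Case I, for all $q\ge0$,*
$$|\mathbb EF(\zeta,h,\cdot)|\lesssim_q\langle\zeta\rangle^{-q},\qquad\|wM(\cdot,h)\|\lesssim_qh^q.$$
*In Case II the same bounds hold with some constants $C_q$.*

*Proof.* **Step 1: reduction.** For $|\zeta|\le1$ the first bound follows from Lemma 3.3. For $|\zeta|\ge h^{-2}$, integrating by parts $2q$ times in $x$ and using (3.3) gives $|F|\lesssim_q(h|\zeta|)^{-2q}\le|\zeta|^{-q}$. So assume $1\le|\zeta|\le h^{-2}$, and set $\eta=h\zeta$.

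Let $a_*=w(x)e^{\mathrm iz\cdot\xi}\chi(p)$. It is supported in a compact set $\mathcal X=\operatorname{supp}w\times\{|\xi|\le C\}$. For a formal symbol $\mathbf a$ supported in $\mathcal X$ and a finite signed measure $\mu$ on $U$, define
$$\Lambda(\mathbf a,\mu)=\int\langle e^{\mathrm i\zeta\cdot x}\operatorname{Op}_N(\mathbf a)u,u\rangle\,d\mu(y).$$
Then $|\Lambda(\mathbf a,\mu)|\lesssim_N|\mu|$, where $|\mu|$ is the total variation. By (3.2), $\mathbb EF=\Lambda(a_*,\mathbb P)+O_N(h^N)$, where $\mathbb P$ is the law of $y$.

**Step 2: three identities.** Write $g^\eta(x,\xi)=g(x,\xi+\eta)$, so that $\operatorname{Op}(g)e^{\mathrm i\zeta\cdot x}=e^{\mathrm i\zeta\cdot x}\operatorname{Op}(g^\eta)$. Suppose that the distributional derivatives $\partial_j\mu=\partial_{y_j}\mu$, $j\in J$, are finite measures. Up to errors $O_N(\langle\eta\rangle h^N)|\mu|$,
$$\Lambda(\mathbf a\#\mathbf p_i,\mu)\approx0,\qquad\Lambda\big((\mathbf p_i^*)^\eta\#\mathbf a,\mu\big)\approx0\qquad(0\le i\le m),\tag{4.1}$$
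$$\Lambda\big(\mathbf a\#\mathbf f_j-(\mathbf f_j^*)^\eta\#\mathbf a-\mathrm ih\partial_j\mathbf a,\ \mu\big)\approx\mathrm ih\,\Lambda(\mathbf a,\partial_j\mu)\qquad(j\in J).\tag{4.2}$$
For (4.1), insert $\operatorname{Op}_N(\mathbf p_i)u=O_N(h^N)$ in the first or the second argument of the inner product, and use (2.1). For (4.2), apply $h\partial_{y_j}$ to the integrand of $\Lambda$, use (3.5) in both arguments, and integrate by parts against $\mu$. It suffices that (3.5) holds on $B$, since cutoffs supported in $B$ can be inserted beside $\operatorname{Op}_N(\mathbf a)$.

**Step 3: the leading terms.** Consider the finitely many real functions $g$ in the list
$$\frac{p_i}{\langle\eta\rangle},\qquad\frac{p_i^\eta-p_i}{|\eta|\langle\eta\rangle},\qquad\frac{f_j^\eta-f_j}{|\eta|}\qquad(0\le i\le m,\ j\in J).\tag{4.3}$$
By the formula $g^\eta-g=\int_0^1\eta\cdot\partial_\xi g(x,\xi+t\eta)\,dt$, they are Gevrey on $\mathcal X$ uniformly in $\eta$.

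Divide the first identity in (4.1) by $\langle\eta\rangle$, the difference of the two by $|\eta|\langle\eta\rangle$, and (4.2) by $|\eta|$. Every term other than the leading one carries a factor $h$, and $h/|\eta|=1/|\zeta|$. So for each $g$ in (4.3),
$$\Lambda(g\mathbf a,\mu)=|\zeta|^{-1}\big[\Lambda(\mathbf A_g\mathbf a,\mu)-\mathrm i\Lambda(\mathbf a,\partial_j\mu)\big]+O_N(h^{N-1})|\mu|.\tag{4.4}$$
The term with $\partial_j\mu$ occurs only for the third type of $g$. The series $\mathbf A_g$ does not enlarge supports and is admissible uniformly in $\eta$. Its only coefficient that could grow with $\eta$ comes from the term $(\xi+\eta)\cdot\partial_x$ in $p^\eta\#\mathbf a$, and that term has been divided by $\langle\eta\rangle$.

**Step 4: ellipticity.** We claim that $G=\sum g^2\ge c>0$ on $\mathcal X\times U$, uniformly in $\eta\ne0$. For large $|\eta|$ this holds because $(p^\eta-p)/(|\eta|\langle\eta\rangle)\to1$.

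For bounded $\eta=r\omega$ with $|\omega|=1$, the functions (4.3) extend continuously to $r=0$. By compactness it suffices to exclude a common zero. At such a zero all $p_i$ vanish, so $\xi$ is an arrival.

* If $r>0$, then $\xi+\eta$ is another arrival with the same $\tau$. This contradicts property 2.
* If $r=0$, then $\omega$ is tangent to the sphere, and the derivatives of $\xi^-$ and $\tau$ along $\omega$ vanish. This contradicts property 3.

**Step 5: iteration.** Write $\mathbf a=\sum_gg\cdot(g\mathbf a/G)$ and apply (4.4) to each term. This gives admissible series $\mathbf A_0$ and $\mathbf A_j$, $j\in J$, with
$$\Lambda(\mathbf a,\mu)=|\zeta|^{-1}\Big[\Lambda(\mathbf A_0\mathbf a,\mu)+\sum_{j\in J}\Lambda(\mathbf A_j\mathbf a,\partial_j\mu)\Big]+O_N(h^{N-1})|\mu|.\tag{4.5}$$
Apply (4.5) $q$ times, starting from $(a_*,\mathbb P)$. We obtain at most $(1+|J|)^q$ terms. Their symbols are bounded by Lemma 2.1(i). Their measures are $\partial^\nu\mathbb P$ with $|\nu|\le q$, and in Case I these have total variation $\lesssim_q1$. Hence
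$$|\mathbb EF|\lesssim_{N+q}|\zeta|^{-q}+h^{N-1}.$$
Taking $N=2q+1$ proves the first bound, since $h^2\le|\zeta|^{-1}$.

In Case II, choose $q$ disjoint separating sets, and use a new one at each application of (4.5). The norms $\|\cdot\|_r$ now include the variables of all these sets, so the constants depend on $q$. The measure is differentiated at most once in each variable. The derivative of the uniform law is the finite measure $\frac12(\delta_{-1}-\delta_1)$, so the argument goes through.

**Step 6: the mean.** Use the $L^2$-valued functional $\Lambda'(\mathbf a,\mu)=\int\operatorname{Op}_N(\mathbf a)u\,d\mu$, starting from $\mathbf a=w\chi(p)$. Now (3.5) gives
$$\Lambda'(\mathbf a\#\mathbf p_i,\mu)\approx0,\qquad\Lambda'(\mathbf a\#\mathbf f_j-\mathrm ih\partial_j\mathbf a,\mu)\approx\mathrm ih\,\Lambda'(\mathbf a,\partial_j\mu),$$
with errors $O_N(h^N)|\mu|$. By property 1, the functions $p_i$ and $f_j$ have no common zero on $\mathcal X\times U$. So (4.5) holds for $\Lambda'$ with $h$ in place of $|\zeta|^{-1}$, and we iterate as before. ∎

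*Proof of Theorem 1.2.* Apply Lemma 2.2 to $h\mapsto\mathbb EF$ on $(0,1]$. Bound the $2l$-th derivative by Lemma 3.4. Bound the function itself by Proposition 4.1, with exponent $2q+C(2l+1)$. In Case I this gives
$$|\partial_h^l\,\mathbb EF|\lesssim_{l+q}\langle\zeta\rangle^{-q}.$$
Since $\mathbb EF$ is the Fourier transform of $wS_z$, Fourier inversion proves the estimate for $S_z$.

For the mean, use $\|wM\|_{H^r}^2\le\|wM\|\,\|wM\|_{H^{2r}}$ together with Proposition 4.1, (3.3) and Sobolev embedding. This gives $|\partial_x^\alpha M|\lesssim_{|\alpha|+q}h^q$ on $K$ for all $q$. Lemma 2.2 on $[h/2,h]$ and (3.3) then give the derivatives in $h$. Case II is identical, with unspecified constants. ∎

## 5 Error analysis of the algorithm

*Proof of Theorem 1.3.* We may assume that $\delta$ and $\varepsilon$ are small, and it suffices to prove the bounds with $C\delta$ in place of $\delta$.

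**Step 1: interpolation in $h$.** The points (1.3) have Lebesgue constant at most $1+\log L$. By Jackson's theorem and Theorem 1.2, the interpolation error is at most $(2+\log L)(C/L)^lC_l$ for $l\le L/2$.

In Case I, the choice $l\approx cL^{1/\sigma}$ makes this $O(e^{-c'L^{1/\sigma}})$. So $L=O((\log(1/\varepsilon))^\sigma)$ suffices. In Case II we take $L=\lceil\varepsilon^{-\delta}\rceil$ and a large fixed $l$.

It remains to compute the moments at wavenumbers at most $k_*=4L^2$. For one such wavenumber, let $\Psi(y)$ denote $u(x)$ or $u(x+hz)\overline{u(x)}$.

**Step 2: quadrature in Case I.** We use a Smolyak rule with indices chosen a priori, in the manner of [5, 12]. Fix $\vartheta\in(0,1)$ and an integer $r$ with $(r-1)\vartheta\ge2$. The multinomial theorem gives $|\nu|!\le\nu!\prod_j(2j^2)^{\nu_j}$. Hence (3.3) implies, whenever all $\nu_j\le r$,
$$|\partial_y^\nu\Psi|\le Ck_*^{2m}\prod_j\beta_j^{\nu_j},\qquad\beta_j=C_rk_*^2j^C\rho_j .$$

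Let $Q^1$ be evaluation at $0$, and for $\ell\ge2$ let $Q^\ell$ be interpolation at $2^{\ell-1}+1$ Clenshaw–Curtis points. Put $D^1=Q^1$ and $D^\ell=Q^\ell-Q^{\ell-1}$. For $\ell\ge2$, the operator $D^\ell$ annihilates constants and has norm at most $4^\ell$. By Jackson's theorem,
$$\|D^\ell g\|_\infty\le C_r2^{-(r-1)\ell}\sum_{i=1}^r\|g^{(i)}\|_\infty .$$
Let $\boldsymbol\ell$ range over the sequences with finitely many $\ell_j\ge2$, and let $D^{\boldsymbol\ell}$ be the tensor product. Then $\|D^{\boldsymbol\ell}\Psi\|_\infty\le Ck_*^{2m}\omega_{\boldsymbol\ell}$, and $D^{\boldsymbol\ell}$ uses at most $N_{\boldsymbol\ell}$ points, where
$$\omega_{\boldsymbol\ell}=\prod_{\ell_j\ge2}\Big(C_r2^{-(r-1)\ell_j}\sum_{i=1}^r\beta_j^i\Big),\qquad N_{\boldsymbol\ell}=\prod_{\ell_j\ge2}2^{\ell_j}.$$
Summing the geometric series,
$$\Sigma:=\sum_{\boldsymbol\ell}N_{\boldsymbol\ell}\,\omega_{\boldsymbol\ell}^\vartheta\le\prod_j\Big(1+C\Big(\sum_{i=1}^r\beta_j^i\Big)^\vartheta\Big)\le\exp\big(C(\log k_*)^{1+1/\gamma}\big).$$
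For the last inequality, the first $C(\log k_*)^{1/\gamma}$ factors are each at most $k_*^C$, and the others have a bounded product. Since $k_*$ is polylogarithmic in $1/\varepsilon$, we have $\Sigma=\varepsilon^{-o(1)}$.

The series $\sum D^{\boldsymbol\ell}\Psi$ converges absolutely. Its sum is $\Psi$, because the tensor interpolants converge and $\Psi$ is continuous on $U$. Keep the terms with $\omega_{\boldsymbol\ell}\ge t:=\varepsilon^{2/(1-\vartheta)}$, and take the expectation of the resulting polynomial. The error is at most $Ck_*^{2m}\Sigma t^{1-\vartheta}=\varepsilon^{2-o(1)}$. The number of points is at most $\Sigma t^{-\vartheta}$, which is $O(\varepsilon^{-\delta})$ for small $\vartheta$. The absolute values of the weights sum to at most $\sum N_{\boldsymbol\ell}^2=O(\varepsilon^{-2\delta})$, and each point has $O(\log(1/\varepsilon))$ nonzero coordinates.

**Step 3: quadrature in Case II.** By (3.3), setting $y_j=0$ for $j>d'$ changes $\Psi$ by at most $Ck_*^{2m+2}\sum_{j>d'}\rho_j$. This is below $\varepsilon^2$ for a polylogarithmic $d'$. Since $|\Psi|\le Ck_*^{2m}$, Monte Carlo with $\varepsilon^{-2}L^C$ samples gives root mean square error at most $\varepsilon/L^2$ at each $h_i$. After interpolation, the supremum of the sampling error has root mean square at most $(1+\log L)L^{1/2}\varepsilon/L^2$.

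**Step 4: the Helmholtz solves.** It suffices to evaluate $u$ on $B$ with error $\varepsilon^4$. We use Vainikko's periodization of the Lippmann–Schwinger equation [15]. Let $V=n^2-1$. On a torus of side $8R$, let $\mathcal K$ be convolution with the kernel of $\mathcal R_0$, truncated to $|x|<2R$. The Fourier coefficients of this kernel are explicit in Bessel functions. The function $f=Vu$ satisfies
$$(I-V\mathcal K)f=Vu^I,\qquad u=u^I+\mathcal Kf\quad\text{on }B.$$
The truncated kernel has $BV$ norm at most $Ck_*^C$. So $\mathcal K:L^2\to H^1$ and $\mathcal K:L^\infty\to L^\infty$ have norms at most $Ck_*^C$. By Lemma 3.3, a bound of the same form holds for $(I-V\mathcal K)^{-1}=I+(I+V\mathcal R)V\mathcal K$ on $L^2$.

Let $\Pi$ be the orthogonal projection onto trigonometric polynomials of degree at most $n_x$. Let $\tilde V$ and $\tilde g$ be the trigonometric interpolants of $V$ and $Vu^I$, and solve $(I-\Pi\tilde V\mathcal K)\tilde f=\tilde g$. Since $\|V\mathcal K-\Pi\tilde V\mathcal K\|\le Ck_*^C/n_x$, this system has an inverse of norm at most $Ck_*^C$ when $n_x=\lceil C_1k_*^{C_1}\varepsilon^{-\delta}\rceil$ with $C_1$ large. Moreover,
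$$(I-\Pi\tilde V\mathcal K)(f-\tilde f)=(I-\Pi)f+\Pi(V-\tilde V)\mathcal Kf+(\Pi(Vu^I)-\tilde g).$$
By (3.3), the right side has norm at most $C_rk_*^C(k_*/n_x)^r$ for every $r$. The inverse inequality for $\Pi f-\tilde f$ then bounds the error in $u$ on $B$ by $C_rk_*^Cn_x^m(k_*/n_x)^r$. For large $r$ this is less than $\varepsilon^4$. Gaussian elimination takes $O(n_x^{3m})=O(\varepsilon^{-C\delta})$ operations.

Multiplying this cost by $L$ and by the number of quadrature points proves the theorem. ∎

## 6 Application to Fourier expansions of the refractive index

*Proof of Proposition 1.4.* Fix $j_0$. We show that a finite subset of $\{j\ge j_0\}$ separates the rays. Repeating this gives the disjoint sets.

Suppose a distribution $\mathfrak m$ annihilates every $n_j$ with $j\ge j_0$. Then $\chi_0\mathfrak m$ is a trigonometric polynomial that vanishes outside $\overline{B_0}$. It is therefore zero, and so $\mathfrak m=0$ in $B_0$.

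Fix $x\in\overline\Omega$ and $y\in U$. Let $\mathfrak m_\xi$ be arclength measure on the backward ray from $(x,\xi)$, so that $\tau_j=\mathfrak m_\xi(n_j)$. To verify properties 1–3 for the infinite family $j\ge j_0$, it suffices to show that
$$\mathfrak m_\xi,\qquad\mathfrak m_\xi-\mathfrak m_{\xi'},\qquad\partial_\omega\mathfrak m_\xi$$
are nonzero in $B_0$. Here $\xi\ne\xi'$ are arrivals and $0\ne\omega\perp\xi$.

Two rays that are tangent at a point coincide up to a shift and a reversal of time. A ray is never tangent to itself. Equal directions would make it periodic, and opposite directions would force $\Xi=0$ at the intermediate time. Hence self-crossings, and crossings of distinct rays, are finite in number over $B$.

*Property 1.* A ray that avoids $B_0$ is straight. It therefore cannot reach $x\in B_0+[0,\infty)\theta$ from the direction $\theta$. So $\mathfrak m_\xi\ne0$ in $B_0$.

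*Property 2.* If $\mathfrak m_\xi=\mathfrak m_{\xi'}$ in $B_0$, the two backward rays share infinitely many points. So they lie on one complete ray $Y$. If they have the same orientation, they differ by a loop from $x$ to $x$. This loop must enter $B_0$, so the measures differ.

If the orientations are opposite, the backward rays are $\{Y(t):t\le t_1\}$ and $\{Y(t):t\ge t_2\}$, with $Y(t_1)=Y(t_2)=x$. Equality of the measures forces $t_2<t_1$ and $Y(t)\notin B_0$ for $t<t_2$. Then $Y$ reaches $x$ from the direction $\theta$ while avoiding $B_0$, which we have excluded.

*Property 3.* Let $(\delta X,\delta\Xi)$ solve the linearized ray equations with value $(0,\omega)$ at $t=0$. Then
$$\partial_\omega\mathfrak m_\xi(\varphi)=2\int_{-\infty}^0\nabla(n\varphi)(X)\cdot\delta X\,dt .$$
Suppose this vanishes for all $\varphi\in C_c^\infty(B_0)$. Take an arc of the ray in $B_0$ without self-crossings, and test with functions supported near the arc and vanishing on it. This shows that $\delta X=c(t)\dot X$ on the arc, and so $\delta\Xi=\dot c\,\Xi+c\,\dot\Xi$.

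The variation of $p$ is conserved and equals $2\xi\cdot\omega=0$. On the arc it equals $2\dot c|\Xi|^2$, so $c$ is constant. By uniqueness, $(\delta X,\delta\Xi)=c(\dot X,\dot\Xi)$ for all $t$. At $t=0$ this gives $c=0$ and $\omega=0$, a contradiction.

*Reduction to a finite set.* Consider the functions (4.3), with $\eta=r\omega$ and all $j\ge j_0$, on the compact set
$$x\in\overline\Omega,\quad y\in U,\quad|\xi|=n(x,y),\quad0\le r\le2\max n,\quad|\omega|=1 .$$
They are continuous, and by the argument of Step 4 in §4 they have no common zero. So finitely many of them have no common zero, which is properties 2 and 3 for a finite set. The same argument applied to the functions $p_i$ and $f_j$ gives property 1. ∎

## 7 Conclusion

For smooth nontrapping media whose random parameters separate the rays, the pointwise mean and variance of the exact wave field are regular in $1/k$ at $k=\infty$. They can be computed for all wavenumbers at once from low-frequency samples. This holds in every space dimension, through caustics, for infinitely many parameters, and with randomness of fixed amplitude.

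The result has limitations. The exponent $\sigma$ and the constants have not been made explicit, and we report no numerical experiments. For uniform parameters we remove the dependence on $k$ but obtain only the Monte Carlo rate in $\varepsilon$. Trapping media, obstacles, coefficients of finite smoothness and the far-field pattern are not covered.
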